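\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathrm X}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\rcd}{\mathsf{RCD}}
\newcommand{\bmk}{\mathsf{BM}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\mean}{\mathsf S}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
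\newtheorem*{notation}{Notation}

\title[$\bmk(K,N)$ implies $\cd(K,N)$ in $\rcd$ spaces]{The Brunn--Minkowski inequality implies the CD condition in RCD spaces and Finsler manifolds, but not in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magnabosco, Portinale and Rossi showed that the Brunn--Minkowski inequality $\bmk(K,N)$ and the curvature dimension condition $\cd(K,N)$ are equivalent on weighted Riemannian manifolds. They asked whether this extends to $\rcd$ spaces and to Finsler manifolds. We prove the equivalence, with no loss in $K$ or $N$, for all finite-dimensional $\rcd$ spaces and for weighted Finsler manifolds. We also show that it fails for general metric measure spaces: given $K<0$ and $K'\in\R$, there is a compact branching space which satisfies $\bmk(K,6)$ but not $\cd(K',\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

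The condition $\cd(K,N)$ of Sturm \cite{Stu06} and Lott--Villani \cite{LV09} expresses a lower bound $K$ on the Ricci curvature of a metric measure space, and an upper bound $N$ on its dimension, through the convexity of an entropy along Wasserstein geodesics. One of its first consequences is the Brunn--Minkowski inequality $\bmk(K,N)$. For $K=0$ this reads
\[
\m\big(M_t(A,B)\big)^{\frac1N}\ge(1-t)\,\m(A)^{\frac1N}+t\,\m(B)^{\frac1N},
\]
where $M_t(A,B)$ collects the positions at time $t$ of all geodesics from $A$ to $B$.

An optimal transport uses very few of these geodesics, so information may be lost in passing from $\cd(K,N)$ to $\bmk(K,N)$. Magnabosco, Portinale and Rossi \cite{MPRa} proved that none is lost on a complete Riemannian manifold with a $C^2$ weight. They proposed three extensions: to $\rcd$ spaces, to Finsler manifolds and to all essentially non-branching spaces. Our main result settles the first.

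\begin{thm}[$\bmk(K,N)\Leftrightarrow\cd(K,N)$ in $\rcd$ spaces]\label{thm:rcd}
Let $(\X,\di,\m)$ be an $\rcd(K_0,N_0)$ space for some $K_0\in\R$ and $N_0<\infty$. For every $K\in\R$ and $N>1$, the space satisfies $\bmk(K,N)$ if and only if it satisfies $\cd(K,N)$, that is, if and only if it is an $\rcd(K,N)$ space.
\end{thm}

The pair $(K_0,N_0)$ is unrelated to $(K,N)$. It is a qualitative assumption that replaces smoothness, and the space may be collapsed and have a dense singular set. For instance, the optimal curvature dimension bounds of a Ricci limit space are determined by the volumes of its sets of midpoints.

A smooth version of the central step of the proof answers the second question. It also gives a short proof of the theorem of \cite{MPRa}.

\begin{thm}[Finsler manifolds]\label{thm:finsler}
Let $(M,F)$ be a connected, forward complete, smooth and strongly convex Finsler manifold of dimension at least $2$, not necessarily reversible, with a smooth positive measure $\m$. For every $K\in\R$ and $N>1$, it satisfies $\bmk(K,N)$ if and only if it satisfies $\cd(K,N)$.
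\end{thm}

Some assumption on the space is needed, even if an arbitrary loss in the constants is allowed.

\begin{thm}[$\bmk\not\Rightarrow\cd$ in general]\label{thm:example}
Let $K<0$ and $K'\in\R$. There is a rectangle in $(\R^2,\|\cdot\|_\infty)$, with a smooth positive measure, which satisfies $\bmk(K,N)$ for all $N\ge6$ and does not satisfy $\cd(K',N')$ for any $N'\in(1,\infty]$.
\end{thm}

\subsection*{Relations with earlier work}
The closest result in the non-smooth setting is \cite{MPRb}. There, $\cd(K,N)$ is characterized in essentially non-branching spaces by a \emph{strong} Brunn--Minkowski inequality, in which $M_t(A,B)$ is replaced by the support of the Wasserstein interpolation. The difficulty in Theorem \ref{thm:rcd} lies in the geodesics that this replacement discards. In the smooth setting there are related characterizations for sprays on surfaces and for magnetic geodesics, due to Assouline \cite{Ass22,Ass26}. For spacetimes, see Farooqui \cite{Far26} and the references therein. Ohta's proof that $\cd(K,N)$ implies a weighted Ricci bound on Finsler manifolds \cite{Oht09} also passes through sets of midpoints but, as explained in \cite{MPRa}, it does not control their size.

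Several ideas below are borrowed. Testing the inequality on a box aligned with an eigenbasis is the idea of \cite{MPRa}, and the linearization of the midpoint map was used by Juillet \cite{Jui21}. The estimate for contact sets, and its use to move a minimum point off a null set, come from the work of Gigli \cite{Gig23} and Mondino--Semola \cite{MS22}, after Cabr\'e \cite{Cab97}; see also Han \cite{Han24}. The link between Ricci bounds and Laplacian bounds along the Hopf--Lax semigroup is developed in \cite{MS21}. The plane with the maximum norm was used for a different counterexample by Rajala \cite{Raj16}.

\subsection*{Strategy of the proof of Theorem \ref{thm:rcd}}
We deduce the Bochner inequality from $\bmk(K,N)$. In \cite{MPRa} the test sets are oriented by the Riemann tensor, which we have to do without. We consider instead the transport generated by a potential, and the non-negative function measuring how far a pair of points is from being optimally coupled. Its Laplacian is bounded above. By a Liouville theorem, its blow-ups along a \emph{generic} geodesic are quadratic forms (Lemma \ref{lem:blowup}).

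The two halves of a geodesic segment give two such forms, and we choose a box whose axes diagonalize both. We transport the box to the two ends of the segment and remove small portions of the resulting sets. The midpoints of all the remaining pairs then occupy essentially only the box. Thus $\bmk(K,N)$ yields a concavity inequality for the Jacobian of the transport (Proposition \ref{prop:control}).

A given transport may use no generic geodesic. We therefore perturb the potential (Lemma \ref{lem:generic}), and turn the Jacobian inequality into a Laplacian bound which survives the removal of the perturbation (Proposition \ref{prop:lap}).

\subsection*{Open problems}
The question for all essentially non-branching spaces is not settled here. Our proof needs Euclidean tangents and a linear Laplacian, while the space of Theorem \ref{thm:example} has branching optimal transports. We also do not know whether the assumption of Theorem \ref{thm:rcd} can be weakened to infinitesimal Hilbertianity, nor whether Theorem \ref{thm:example} holds for $K\ge0$.

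\section{Preliminaries}

A metric measure space $(\X,\di,\m)$ is complete and separable, and $\m$ is finite on bounded sets and has full support. Geodesics are minimizing and have constant speed. We write
\[
c(x,y)=c_x(y):=\tfrac12\di(x,y)^2,\qquad Q_hu(y):=\inf_{x\in\X}\Big\{u(x)+\frac{c(x,y)}h\Big\}.
\]
The sets obtained below as projections of Borel sets are analytic, hence measurable.

\subsection{Curvature and the Brunn--Minkowski inequality}
For $K\in\R$, $N>1$, $t\in(0,1)$ and $\theta\ge0$, let $\alpha:=\theta\sqrt{|K|/(N-1)}$ and $\tau^{(t)}_{K,N}(\theta):=t^{1/N}\sigma^{1-1/N}$. Here $\sigma=t$ if $\alpha=0$. Otherwise $\sigma=\sinh(t\alpha)/\sinh\alpha$ if $K<0$, while for $K>0$ we set $\sigma=\sin(t\alpha)/\sin\alpha$ if $\alpha<\pi$ and $\sigma=+\infty$ if $\alpha\ge\pi$. As $\theta\to0$,
\begin{equation}\label{eq:tau}
\tau^{(1/2)}_{K,N}(\theta)=\frac12+\frac{K\theta^2}{16N}+O(\theta^4).
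\end{equation}

\begin{defn}[Brunn--Minkowski inequality]
Let $M_t(A,B)$ be the set of points $\gamma_t$, where $\gamma\colon[0,1]\to\X$ is a geodesic with $\gamma_0\in A$ and $\gamma_1\in B$. Let $\Theta$ be the infimum of $\di$ on $A\times B$ if $K\ge0$, and its supremum if $K<0$. The space satisfies $\bmk(K,N)$ if, for all non-empty Borel sets $A,B$ and all $t\in(0,1)$,
\begin{equation}\label{eq:bm}
\m\big(M_t(A,B)\big)^{\frac1N}\ge\tau^{(1-t)}_{K,N}(\Theta)\,\m(A)^{\frac1N}+\tau^{(t)}_{K,N}(\Theta)\,\m(B)^{\frac1N}.
\end{equation}
\end{defn}

We use $\cd(K,N)$ in the sense of \cite{Stu06}, where it is shown to imply $\bmk(K,N)$. If $\m$ is finite, it also implies $\cd(K,\infty)$, which asks that $\Ent(\rho\m):=\int\rho\log\rho\de\m$ be $K$-convex along some $W_2$-geodesic between any two measures of finite entropy. An $\rcd(K,N)$ space is a $\cd(K,N)$ space for which $W^{1,2}$ is a Hilbert space \cite{AGS14,Gig15}.

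\subsection{Calculus on RCD spaces}\label{sec:facts}
Until the end of Section \ref{sec:rcd}, $(\X,\di,\m)$ is an $\rcd(K_0,N_0)$ space with $N_0<\infty$. We may assume that $K_0\le0$ and that $\X$ is not a point. Laplacians of locally Lipschitz functions are understood as measures, and $\Delta u\le g$ means $\Delta u\le g\m$. We use the following known facts.

\begin{enumerate}[(R1)]
\item The space is proper, geodesic and locally doubling, and supports a local Poincar\'e inequality \cite{Stu06,Raj12}. It is non-branching \cite{Den25}. The product $\X\times\X$ is an $\rcd(K_0,2N_0)$ space, and the Laplacian of $u(x)+v(y)$ is $\Delta u\otimes\m+\m\otimes\Delta v$ \cite{AGS14,EKS15}.

\item There is an integer $n\ge1$ such that almost every $x$ is \emph{regular}: as $r\to0$, the spaces $(\X,\di/r,\m/r^n,x)$ converge in the pointed measured Gromov--Hausdorff sense to $(\R^n,|\cdot|,\vartheta\Leb^n,0)$, for some $\vartheta=\vartheta(x)\in(0,\infty)$ \cite{MN19,AHT18,BS20}.

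\item If $u$ is Lipschitz, then at almost every $x$ all its blow-ups are linear functions of slope $|\nabla u|(x)$ \cite{Che99}, \cite[Theorem 5.4]{AHPT21}. In particular, almost everywhere, $|\nabla u|$ equals both the slope and the ascending slope of $u$, and $Q_hu=u-\frac h2|\nabla u|^2+o(h)$.

\item (Laplacian comparison \cite{Gig15}.) If $u$ is bounded and $L$-Lipschitz and $h\le1$, then $Q_hu$ is $L$-Lipschitz and $\Delta Q_hu\le C(K_0,N_0,L)/h$. The Laplacian of the squared distance from a closed set is a Radon measure, locally bounded above. This applies to $c$, which is the squared distance from the diagonal of $\X\times\X$. Truncation from above preserves non-negative upper bounds on the Laplacian, and $\Delta\min\{c_a,\Lambda\}\le C(K_0,N_0,\Lambda)$ for all $a\in\X$ and $\Lambda>0$.

\item The heat flow $H_r$ satisfies
\[
\frac{e^{K_0r}}2W_2^2(H_r\mu_0,\mu_1)-\frac12W_2^2(\mu_0,\mu_1)\le\big(\Ent(\mu_1)-\Ent(H_r\mu_0)\big)\int_0^re^{K_0s}\de s
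\]
for $\mu_0,\mu_1\in\mathscr P_2(\X)$ with $\Ent(\mu_1)<\infty$ \cite{AGS14,AGMR15}. If $u$ is bounded and Lipschitz and $\Delta u\le g\in C_b(\X)$, then $H_ru-u\le\int_0^rH_sg\de s$ everywhere \cite{Gig23,GMS23}.

\item The maximum principle, the Harnack inequality and the interior H\"older estimates hold for the Poisson equation, with constants controlled by the doubling and Poincar\'e constants; see \cite{BB11,GMS23}. Along a converging sequence of $\rcd(K_0,N_0)$ spaces, uniformly bounded solutions of $\Delta h=\kappa\in\R$ on balls subconverge locally uniformly to a solution of the same equation \cite[Theorem 4.4]{AH18}.
\end{enumerate}

We call $x$ a \emph{Lebesgue point} of a Radon measure $\mu$ if $|\mu-\kappa\m|(B_r(x))=o(\m(B_r(x)))$ for some $\kappa\in\R$. By doubling, almost every point is one.

\begin{notation}
Given a regular point $x$ and $r_j\to0$, we fix Borel maps $\iota_j\colon B_{R_jr_j}(x)\to\R^n$, with $R_j\to\infty$ and $\iota_j(x)=0$, which realize the convergence in (R2). We write $z_j\rightsquigarrow\zeta$ if $\iota_j(z_j)\to\zeta$. At a pair of regular points of $\X\times\X$ we use the product maps.
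\end{notation}

A \emph{test function} is a function $f\in D(\Delta)$ such that $f$ and $\Delta f$ are bounded and Lipschitz and $\Delta f\in W^{1,2}$. The following statement is the differential form of our main result.

\begin{thm}[$\bmk(K,N)\Rightarrow$ Bochner inequality]\label{thm:bochner}
Suppose that $\X$ satisfies $\bmk(K,N)$. Then, for all test functions $f,\varphi$, with $\varphi\ge0$ compactly supported,
\begin{equation}\label{eq:bochner}
\frac12\int|\nabla f|^2\Delta\varphi\de\m\ge\int\varphi\Big(\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2+\frac{(\Delta f)^2}N\Big)\de\m.
\end{equation}
\end{thm}

\section{Brunn--Minkowski implies CD in RCD spaces}\label{sec:rcd}

\subsection{Contact sets}
The next lemma is a variant of the estimates in \cite{Gig23,MS22,Han24}. We prove it in the form we need.

\begin{lem}\label{lem:abp}
Let $u$ be bounded and $L$-Lipschitz, with $\Delta u\le g\in C_b(\X)$, and let $h>0$. Let $E,E'$ be bounded analytic sets such that, for every $y\in E$, the function $u+c_y/h$ has a minimum point in $E'$. Then
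\[
\m(E)\le\exp\Big(h\sup_{E'}g+2|K_0|L^2h^2\Big)\,\m(E').
\]
\end{lem}

\begin{proof}
Assume $\m(E)>0$ and select measurably a minimum point $x(y)\in E'$. Comparison with the point $y$ gives $\di(x(y),y)\le2Lh$. Let $\mu_1:=\m|_E/\m(E)$ and $\mu_0:=x_\#\mu_1$. By the definition of $Q_h$,
\[
\frac1{2h}W_2^2(H_r\mu_0,\mu_1)\ge\int Q_hu\de\mu_1-\int H_ru\de\mu_0,
\]
with equality for $r=0$. The second part of (R5) then gives
\[
\tfrac12W_2^2(H_r\mu_0,\mu_1)\ge\tfrac12W_2^2(\mu_0,\mu_1)-hr\int g\de\mu_0-o(r).
\]
Insert this in the first part of (R5), divide by $r$ and let $r\to0$. By lower semicontinuity of the entropy,
\[
\Ent(\mu_0)\le\Ent(\mu_1)+h\int g\de\mu_0+\frac{|K_0|}2W_2^2(\mu_0,\mu_1).
\]
Finally, $\Ent(\mu_1)=-\log\m(E)$, and $\Ent(\mu_0)\ge-\log\m(E')$ by Jensen's inequality.
\end{proof}

\begin{cor}\label{cor:null}
Let $u=f+\lambda c_a$, where $\lambda>0$, $a\in\X$ and $f$ is bounded and Lipschitz with Laplacian bounded above. If $h>0$ and $\m(S)=0$, then for almost every $y$ no minimum point of $u+c_y/h$ lies in $S$.
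\end{cor}

\begin{proof}
Let $y$ range in a ball on which $u\le\Lambda$. Every minimum point of $u+c_y/h$ also minimizes $\min\{u,\Lambda\}+c_y/h$, and these points form a bounded set. By (R4), Lemma \ref{lem:abp} applies to $\min\{u,\Lambda\}$.
\end{proof}

\subsection{Volume distortion along the Hopf--Lax flow}\label{sec:flow}
Fix $T\in(0,1]$ and a bounded $L$-Lipschitz function $f$ with $\Delta f\le g\in C_b(\X)$. Set
\[
u_0:=f,\qquad u_s:=Q_sf,\qquad\bar u_s:=-Q_{T-s}(-u_T),\qquad\bar u_T:=u_T.
\]
Then $\bar u_s\le u_s$. By (R4), $\Delta u_s\le C/s$ and $\Delta(-\bar u_s)\le C/(T-s)$ for $0<s<T$, where $C=C(K_0,N_0,L)$. For $0\le s<t\le T$ we define the \emph{excess}
\[
e_{s,t}(x,y):=u_s(x)+\frac{c(x,y)}{t-s}-\bar u_t(y)\ \ge\ u_t(y)-\bar u_t(y)\ \ge\ 0.
\]

A geodesic $\gamma\colon[0,T]\to\X$ is \emph{calibrated} if $u_T(\gamma_T)=f(\gamma_0)+c(\gamma_0,\gamma_T)/T$. Its speed $v$ is then at most $2L$, and $u_s(\gamma_s)=\bar u_s(\gamma_s)=f(\gamma_0)+sv^2/2$. In particular $e_{s,t}(\gamma_s,\gamma_t)=0$. Moreover, for $0<s<t<T$,
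\begin{equation}\label{eq:zero}
e_{s,t}(\gamma_s,y)=0\ \Rightarrow\ y=\gamma_t,\qquad\qquad e_{s,t}(x,\gamma_t)=0\ \Rightarrow\ x=\gamma_s.
\end{equation}
To see the first implication, choose $y'$ with $\bar u_t(y)=u_T(y')-c(y,y')/(T-t)$. Concatenate $\gamma|_{[0,s]}$, a geodesic from $\gamma_s$ to $y$ on $[s,t]$, and a geodesic from $y$ to $y'$ on $[t,T]$. The resulting curve has action $u_T(y')-f(\gamma_0)\le c(\gamma_0,y')/T$, so it is a geodesic. By non-branching it equals $\gamma$. The second implication is symmetric.

Select in a Borel way a calibrated geodesic $\gamma^y$ ending at each $y\in\X$. Let $v(y)$ be its speed and set $F_s(y):=\gamma^y_s$. By \eqref{eq:zero}, $F_s$ is injective for $s\in(0,T]$. Hence
\[
\lambda_s(E):=\m(F_s(E))
\]
is a Radon measure for these $s$, and $\lambda_T=\m$. We use the same notation for the set function $\lambda_0$.

Since $e_{s,t}\ge0$ vanishes at $(\gamma_s,\gamma_t)$, the point $\gamma_s$ minimizes $u_s+c_{\gamma_t}/(t-s)$, and the point $\gamma_t$ minimizes $-\bar u_t+c_{\gamma_s}/(t-s)$. For bounded Borel sets $E$, Lemma \ref{lem:abp} gives
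\begin{align}
\lambda_t(E)&\le e^{C(t-s)/s}\,\lambda_s(E),&&0<s<t\le T,\label{eq:l1}\\
\lambda_s(E)&\le e^{C(t-s)/(T-t)}\,\lambda_t(E),&&0\le s<t<T,\label{eq:l2}\\
\lambda_t(E)&\le\exp\big(t\sup\nolimits_{F_0(E)}g+Ct^2\big)\,\lambda_0(E),&&0<t\le T.\label{eq:l3}
\end{align}
Taking $t=T$ in \eqref{eq:l1}, we see that $F_s^{-1}$ takes null sets to null sets for $s>0$.

Let $\mathbb D:=(0,T)\cap T\mathbb Q$. For $s\in\mathbb D$, let the \emph{Jacobian} $J_s$ be the density of the absolutely continuous part of $\lambda_s$. By \eqref{eq:l1} and \eqref{eq:l2}, for almost every $y$ the function $s\mapsto\log J_s(y)$ extends to a locally Lipschitz function on $(0,T)$. Furthermore, for almost every $y$ and all $s,t\in(0,T)$,
\begin{equation}\label{eq:ends}
\log J_s(y)\ge-C\,\frac{T-s}s,\qquad\log\frac{J_t(y)}{J_s(y)}\le t\,g(F_0(y))+Ct^2+\frac{Cs}{T-s}.
\end{equation}
The first inequality comes from \eqref{eq:l1}. For the second, apply \eqref{eq:l3} and \eqref{eq:l2} to sets on which $g\circ F_0$ has small oscillation.

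\subsection{Blow-up of the excess}
The following lemma takes the place of a second-order Taylor expansion.

\begin{lem}\label{lem:blowup}
Let $p$ be a regular point, with tangent $\R^k$, of a finite-dimensional $\rcd$ space $(Z,\di,\mathfrak n)$. Let $e\ge0$ be Lipschitz near $p$, with $e(p)=0$. Assume that $\Delta e$ is bounded above near $p$ and that $p$ is a Lebesgue point of $\Delta e$. Then every sequence $r_j\to0$ has a subsequence for which there is a positive semidefinite quadratic form $q$ on $\R^k$ such that:
\begin{enumerate}[\rm(a)]
\item $\liminf_je(z_j)/r_j^2\ge q(\zeta)$ whenever $z_j\rightsquigarrow\zeta$, also along subsequences;
\item $\mathfrak n\big(\{z\in B_{Rr_j}(p):|e(z)/r_j^2-q(\iota_jz)|>\eps\}\big)=o(r_j^k)$ for all $R,\eps>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the rescaled spaces, with $\mathfrak n_j:=\mathfrak n/r_j^k$ and $e_j:=e/r_j^2$, on a ball $B_R$ centered at $p$. By assumption, for some $\kappa\in\R$,
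\[
\Delta e_j=\kappa\mathfrak n_j+\mu_j,\qquad|\mu_j|(B_R)\to0,\qquad\mu_j\le C\mathfrak n_j.
\]
Write $e_j=h_j+w_j$, where $\Delta h_j=\kappa$ in $B_R$ and $w_j\in W^{1,2}_0(B_R)$. Both functions are continuous in $B_R$, and $\Delta w_j=\mu_j$. The Sobolev inequality on $W_0^{1,2}(B_R)$ holds with a constant independent of $j$.

The density of $\mu_j^+$ is bounded and tends to $0$ in $L^1(B_R)$, hence in every $L^a(B_R)$ with $a<\infty$. The maximum principle with right-hand side in $L^a$, for $a$ large, gives
\begin{equation}\label{eq:wlow}
\inf_{B_R}w_j\ge-o(1).
\end{equation}
Testing the equation with $\tilde w_j:=\max\{-1,\min\{w_j,1\}\}$ gives $\int|\nabla\tilde w_j|^2\de\mathfrak n_j\le|\mu_j|(B_R)$. Hence $w_j\to0$ in measure.

The boundary values of $h_j$ are non-negative, so $h_j\ge-C_R$. By \eqref{eq:wlow}, $h_j(p)=-w_j(p)\le o(1)$. The Harnack inequality therefore bounds $h_j$ uniformly on $B_{R/2}$. By (R6), a subsequence converges locally uniformly there to a solution $q$ of $\Delta q=\kappa$ with $q(0)\le0$. Since $q$ is also the limit in measure of $e_j$, it is non-negative and does not depend on $R$.

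A diagonal argument defines $q$ on all of $\R^k$. Property (b) holds, and (a) follows from \eqref{eq:wlow}. The function $q-\kappa|\zeta|^2/(2k)$ is harmonic and bounded below by $-C|\zeta|^2$. By Liouville's theorem it is a polynomial of degree at most $2$. As $q\ge0$ and $q(0)=0$, the function $q$ is a positive semidefinite quadratic form.
\end{proof}

\begin{lem}\label{lem:nondeg}
Let $\gamma$ be calibrated and $0<s<t<T$. Assume that $\gamma_s$ and $\gamma_t$ are regular. Assume also that $\gamma_s$, $\gamma_t$ and $(\gamma_s,\gamma_t)$ are Lebesgue points of $\Delta u_s$, $\Delta\bar u_t$ and $\Delta c$, respectively. Then Lemma \ref{lem:blowup} applies to $e=e_{s,t}$ at $(\gamma_s,\gamma_t)$, and:
\begin{enumerate}[\rm(i)]
\item every limit form $q$ on $\R^n\times\R^n$ is positive definite on each of the two factors;
\item if $r_j\to0$, $e(x_j,y_j)=O(r_j^2)$, and one of $\di(x_j,\gamma_s)$, $\di(y_j,\gamma_t)$ is $O(r_j)$, then so is the other.
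\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from $\Delta e=\Delta u_s\otimes\m+\Delta c/(t-s)-\m\otimes\Delta\bar u_t$.

(i) Fix $x\in\X$ and $r<1$, and let $b:=\min\{c_x,1\}$. Suppose that $e(x,y)\le r^2$. A minimum point $x'$ of $u_s+b+c_y/(t-s)$ also minimizes $e(\cdot,y)+b$. Therefore $b(x')\le e(x,y)\le r^2$, and $x'\in B_{2r}(x)$. Lemma \ref{lem:abp}, applied to $u_s+b$, gives
\[
\m\big(\{y:e(x,y)\le r^2\}\big)\le C\,\m(B_{2r}(x)),
\]
with $C$ independent of $x$ and $r$. We integrate over $x\in B_r(\gamma_s)$ and use Lemma \ref{lem:blowup}(b). It follows that the open set $\{(\xi,\eta):|\xi|<1,\ q(\xi,\eta)<1\}$ has finite Lebesgue measure. If $q(0,\eta_0)=0$, this non-empty set is invariant under translation by $\R(0,\eta_0)$, so $\eta_0=0$. For the other factor, use $-\bar u_t$ in place of $u_s$.

(ii) Suppose that $\di(x_j,\gamma_s)=O(r_j)$, while $\rho_j:=\di(y_j,\gamma_t)$ satisfies $\rho_j/r_j\to\infty$ along a subsequence. The points $y_j$ are bounded and accumulate only at zeros of $e(\gamma_s,\cdot)$. Hence $\rho_j\to0$ by \eqref{eq:zero}. We blow up at the scales $\rho_j$. Along a further subsequence, $(x_j,y_j)\rightsquigarrow(0,\eta)$ with $|\eta|=1$. Lemma \ref{lem:blowup}(a) gives $q(0,\eta)=0$, contradicting (i). The other case is symmetric.
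\end{proof}

\subsection{The choice of the box}

\begin{defn}[Generic geodesic]
A geodesic $\gamma\colon[0,T]\to\X$ is \emph{generic} if $(\gamma_s,\gamma_t)$ is a Lebesgue point of $\Delta c$ for all $s<t$ in $\mathbb D$.
\end{defn}

This notion does not involve $f$. The next proposition is the only place where the Brunn--Minkowski inequality enters.

\begin{prop}[Control of the midpoints]\label{prop:control}
Assume $\bmk(K,N)$. For almost every $y$ such that $\gamma^y$ is generic, and for all $s<t$ in $\mathbb D$,
\begin{equation}\label{eq:jac}
J_{\frac{s+t}2}(y)^{\frac1N}\ge\tau^{(1/2)}_{K,N}\big((t-s)v(y)\big)\Big(J_s(y)^{\frac1N}+J_t(y)^{\frac1N}\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix $s<t$ in $\mathbb D$. Set $w:=(s+t)/2$, $e^-:=e_{s,w}$, $e^+:=e_{w,t}$ and $G:=F_w(\X)$. On $G$ we define the injective maps $\Phi^-:=F_s\circ F_w^{-1}$ and $\Phi^+:=F_t\circ F_w^{-1}$. The measures $\lambda_s,\lambda_w,\lambda_t$ are comparable. Hence there are bounded functions $k^\pm$ such that $\m(\Phi^\pm(S\cap G))=\int_Sk^\pm\de\m$ for all Borel sets $S$, and
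\[
k^-\circ F_w=J_s/J_w,\qquad k^+\circ F_w=J_t/J_w\qquad\m\text{-a.e.}
\]

Recall that $F_s^{-1}$, $F_w^{-1}$ and $F_t^{-1}$ preserve null sets. Discarding a null set of points $y$, we may therefore assume that Lemma \ref{lem:nondeg} applies to both $e^-$ and $e^+$ along $\gamma:=\gamma^y$. We may also assume that $\gamma_w$ is a density point of $G$ and a Lebesgue point of the functions $k^\pm$. Choose $r_j\to0$ along which $e^-$ and $e^+$ have limit forms $q^-$ and $q^+$, using the same maps $\iota_j$ at $\gamma_w$ for both.

\smallskip\noindent
\underline{Step 1: the linear problem}. Since $G$ has density one at $\gamma_w$, every $\zeta\in\R^n$ is a limit $z_j\rightsquigarrow\zeta$ of points of $G$. For any such sequence, $e^-(\Phi^-z_j,z_j)=0$. By Lemma \ref{lem:nondeg}(ii), the points $\Phi^-z_j$ stay within $O(r_j)$ of $\gamma_s$. By Lemma \ref{lem:blowup}(a), each of their limits $\xi$ satisfies $q^-(\xi,\zeta)=0$.

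Thus the kernel of $q^-$ projects onto the second factor. By Lemma \ref{lem:nondeg}(i), it is the graph $\{\xi=\mathsf L_-\zeta\}$ of an invertible linear map. The same argument gives a map $\mathsf L_+$ for $q^+$. We obtain, also along subsequences,
\begin{equation}\label{eq:lin}
G\ni z_j\rightsquigarrow\zeta\quad\Longrightarrow\quad\Phi^\pm z_j\rightsquigarrow\mathsf L_\pm\zeta.
\end{equation}
The forms $\mathsf a^-:=q^-(0,\cdot)$ and $\mathsf a^+:=q^+(\cdot,0)$ are positive definite, and
\begin{equation}\label{eq:quad}
q^-(\mathsf L_-\zeta^-,\zeta)+q^+(\zeta,\mathsf L_+\zeta^+)=\mathsf a^-(\zeta-\zeta^-)+\mathsf a^+(\zeta-\zeta^+)
\end{equation}
for all $\zeta,\zeta^\pm\in\R^n$. Choose linear coordinates in which $\mathsf a^-$ and $\mathsf a^+$ are both diagonal, and let $P$ be the box $[-1,1]^n$ in these coordinates. As a function of $\zeta$, \eqref{eq:quad} has a unique minimum point $\zeta^*$. Each coordinate of $\zeta^*$ is a convex combination of the corresponding coordinates of $\zeta^-$ and $\zeta^+$. Therefore
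\begin{equation}\label{eq:box}
\zeta^-,\zeta^+\in P\quad\Longrightarrow\quad\zeta^*\in P.
\end{equation}

\smallskip\noindent
\underline{Step 2: the test sets}. Let $P_j:=\iota_j^{-1}(P)$ and $V:=\vartheta(\gamma_w)\Leb^n(P)$, so that $\m(P_j)/r_j^n\to V$. By Lemma \ref{lem:nondeg}(ii) there is $R$ such that, for large $j$, the sets $\Phi^-(P_j\cap G)$, $P_j$ and $\Phi^+(P_j\cap G)$ lie within $Rr_j/2$ of $\gamma_s$, $\gamma_w$ and $\gamma_t$, respectively.

By Lemma \ref{lem:blowup}(b), there are $\eps_j\to0$ such that the set
\[
\mathcal B_j:=\big\{(x,z)\in B_{Rr_j}(\gamma_s)\times B_{Rr_j}(\gamma_w):\ e^-(x,z)/r_j^2>q^-(\iota_jx,\iota_jz)+\eps_j\big\}
\]
has measure at most $\eps_j^2r_j^{2n}$. Remove from $\Phi^-(P_j\cap G)$ the points $x$ for which the section $\{z:(x,z)\in\mathcal B_j\}$ has measure larger than $\eps_jr_j^n$. By Fubini's theorem they have measure at most $\eps_jr_j^n$. Let $A_j$ be a compact subset of what remains, which exhausts it up to measure $o(r_j^n)$. Define $B_j\subset\Phi^+(P_j\cap G)$ in the same way from $e^+$. Since $\gamma_w$ is a Lebesgue point of $k^\pm$,
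\begin{equation}\label{eq:AB}
\frac{\m(A_j)}{r_j^n}\to V\,\frac{J_s(y)}{J_w(y)},\qquad\frac{\m(B_j)}{r_j^n}\to V\,\frac{J_t(y)}{J_w(y)}.
\end{equation}

\smallskip\noindent
\underline{Step 3: measure of the midpoints}. Along any subsequence, let $z_j$ be a midpoint of $x_j\in A_j$ and $y_j\in B_j$. By \eqref{eq:lin}, after passing to a further subsequence, $x_j\rightsquigarrow\xi=\mathsf L_-\zeta^-$ and $y_j\rightsquigarrow\eta=\mathsf L_+\zeta^+$, with $\zeta^\pm\in P$. Let $\zeta^*$ be the corresponding minimum point. The two exceptional sections associated with $x_j$ and $y_j$ have measure $o(r_j^n)$, so there are points $z_j'\rightsquigarrow\zeta^*$ outside both.

Let $D:=u_w-\bar u_w\ge0$. The function $e^-(x_j,\cdot)-D+e^+(\cdot,y_j)$ differs by a constant from $(c_{x_j}+c_{y_j})/(w-s)$, so it is minimized by the midpoint $z_j$. Comparing with $z_j'$, we find
\begin{equation}\label{eq:compare}
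\limsup_j\frac{\big[e^-(x_j,z_j)-D(z_j)\big]+e^+(z_j,y_j)}{r_j^2}\le q^-(\xi,\zeta^*)+q^+(\zeta^*,\eta).
\end{equation}
The term in square brackets is non-negative. Hence $e^+(z_j,y_j)=O(r_j^2)$, and Lemma \ref{lem:nondeg}(ii) gives $\di(z_j,\gamma_w)=O(r_j)$. Suppose in addition that $z_j\in G$, so that $D(z_j)=0$. By Lemma \ref{lem:blowup}(a) and \eqref{eq:compare}, every limit of $z_j$ minimizes \eqref{eq:quad}. It therefore equals $\zeta^*$, which lies in $P$ by \eqref{eq:box}.

The sequences were arbitrary. Thus $M_j:=M_{1/2}(A_j,B_j)$ lies in $B_{R'r_j}(\gamma_w)$ for some $R'$ and all large $j$, and $\iota_j(M_j\cap G)$ eventually lies in any given neighborhood of $P$. Since $\m(B_{R'r_j}(\gamma_w)\setminus G)=o(r_j^n)$, we conclude that
\[
\limsup_j\m(M_j)/r_j^n\le V.
\]
Finally, the quantity $\Theta$ associated with $(A_j,B_j)$ tends to $(t-s)v(y)$. Applying \eqref{eq:bm} to $A_j$ and $B_j$ and using \eqref{eq:AB}, we obtain \eqref{eq:jac}.
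\end{proof}

\subsection{One-dimensional comparison}
We need a standard first variation formula.

\begin{lem}\label{lem:first}
Let $u,\varphi$ be Lipschitz. The following holds for almost every $y$. If $h_k\downarrow0$, $\di(z_k,y)=O(h_k)$ and
\[
u(z_k)+\frac{c(z_k,y)}{h_k}\le u(y)-\frac{h_k}2|\nabla u|^2(y)+o(h_k),
\]
then $\di(z_k,y)/h_k\to|\nabla u|(y)$ and $(\varphi(z_k)-\varphi(y))/h_k\to-\langle\nabla\varphi,\nabla u\rangle(y)$.
\end{lem}

\begin{proof}
By (R3), we may assume that for every $\lambda\in\mathbb Q$ the slope $p_\lambda$ of $u+\lambda\varphi$ at $y$ satisfies $p_\lambda^2=|\nabla u|^2+2\lambda\langle\nabla\varphi,\nabla u\rangle+\lambda^2|\nabla\varphi|^2$. Set $v_k:=\di(z_k,y)/h_k$. The definition of slope and the assumption give
\[
\lambda\,\frac{\varphi(z_k)-\varphi(y)}{h_k}\ge-p_\lambda v_k+\frac{v_k^2+p_0^2}2-o(1)=\frac{(v_k-p_\lambda)^2}2+\frac{p_0^2-p_\lambda^2}2-o(1).
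\]
The case $\lambda=0$ gives the first claim. For the second, drop the square, divide by $\lambda$, and let $k\to\infty$ and then $\lambda\to0^\pm$.
\end{proof}

\begin{prop}\label{prop:lap}
Assume $\bmk(K,N)$. There are $T_0,C>0$, depending only on $K,N,K_0,N_0$ and on upper bounds for $L$ and $\|g\|_\infty$, with the following property. Let $T\le T_0$, and suppose that $\gamma^y$ is generic for almost every $y$ in an open set $\Omega$. Then
\[
-\int\langle\nabla\varphi,\nabla u_T\rangle\de\m\le\int\varphi\,\Psi\de\m,\qquad\Psi:=g\circ F_0-T\Big(Kv^2+\frac{(g\circ F_0)^2}N\Big)+CT^2,
\]
for every Lipschitz $\varphi\ge0$ with compact support in $\Omega$.
\end{prop}

\begin{proof}
Fix $y\in\Omega$ at which \eqref{eq:ends} and \eqref{eq:jac} hold, and set $g_0:=g(F_0(y))$. By continuity, \eqref{eq:jac} holds for all $s<t$ in $(0,T)$. By \eqref{eq:tau}, the function $\mathcal D(s):=J_s(y)^{1/N}$ satisfies $\mathcal D''\le-Kv^2\mathcal D/N$ in the sense of distributions. Hence $\omega:=N\mathcal D'/\mathcal D=(\log J)'$ is locally of bounded variation, and
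\[
\omega'\le-Kv^2-\omega^2/N.
\]
In particular $\omega(s)+Kv^2s$ is non-increasing, so $\omega(0^+)\in(-\infty,+\infty]$ exists. Letting $s\to0$ in the second inequality of \eqref{eq:ends} gives $\int_0^t\omega\le tg_0+Ct^2$. Thus $\omega(0^+)\le g_0$.

For $T_0$ small, the solution of $\hat\omega'=-Kv^2-\hat\omega^2/N$ with $\hat\omega(0)=g_0$ exists and is uniformly bounded on $[0,T_0]$. By Gronwall's lemma,
\[
\omega(t)\le\hat\omega(t)\le g_0-t\big(Kv^2+g_0^2/N\big)+Ct^2\le\Psi(y)+C(T-t).
\]
The first inequality of \eqref{eq:ends} gives $\liminf_{t\to T}\log J_t(y)\ge0$. Integrating from $s$ to $T$, we obtain
\begin{equation}\label{eq:Jlow}
J_s(y)\ge1+\log J_s(y)\ge1-(T-s)\Psi(y)-C(T-s)^2.
\end{equation}

For $s\in\mathbb D$ we have $\int(\varphi\circ F_s)J_s\de\m\le\int\varphi\circ F_s\de\lambda_s\le\int\varphi\de\m$. If $s$ is close to $T$, then $\varphi\circ F_s$ vanishes outside a fixed compact subset of $\Omega$. Hence \eqref{eq:Jlow} yields
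\begin{equation}\label{eq:test}
\int\frac{\varphi\circ F_s-\varphi}{T-s}\de\m\le\int(\varphi\circ F_s)\big(\Psi+C(T-s)\big)\de\m.
\end{equation}
The inequality $u_T\le f(\gamma^y_0)+c(\gamma^y_0,\cdot)/T$ is an equality at $y$. It shows that the ascending slope of $u_T$ at $y$ is at most $v(y)$, and that
\[
u_T(\gamma^y_{T-h})+\frac{c(\gamma^y_{T-h},y)}h\le u_T(y)-\frac h2v(y)^2+O(h^2).
\]
By (R3) and Lemma \ref{lem:first}, the integrand on the left of \eqref{eq:test} tends almost everywhere to $-\langle\nabla\varphi,\nabla u_T\rangle$ as $s\to T$. We conclude by dominated convergence.
\end{proof}

\subsection{Choice of the potential}
The pairs $(F_s(y),F_t(y))$ lie on a graph in $\X\times\X$, which may miss all Lebesgue points of $\Delta c$. A small perturbation of $f$ rules this out. Fix a ball $\Omega$ of radius $R$ and, for $a\in\Omega$, set $b_a:=\min\{c_a,(2R+1)^2\}$. These functions are bounded and Lipschitz and have Laplacian bounded above, uniformly in $a$.

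\begin{lem}\label{lem:generic}
Let $f$ be bounded and Lipschitz, with Laplacian bounded above. Let $\eps>0$ and $T\in(0,1]$ satisfy $2T\Lip(f+\eps b_a)\le1$ for all $a\in\Omega$. Then, for almost every $(a,y)\in\Omega\times\Omega$, every geodesic which is calibrated for $f+\eps b_a$ and ends at $y$ is generic.
\end{lem}

\begin{proof}
We first show that the set $\mathcal N$ of pairs joined by some non-generic geodesic is null in $\X\times\X$. Let $\mathcal N_0$ be a Borel null set containing the points which are not Lebesgue points of $\Delta c$. Fix $s<t$ in $\mathbb D$.

If $\gamma\colon[0,t]\to\X$ is a geodesic from $x$ to $z$, then $\gamma_s$ minimizes $c_z/(t-s)+c_x/s$. We apply Corollary \ref{cor:null} for each $z$ at which the section of $\mathcal N_0$ is null. By Fubini's theorem, the pairs $(x,z)$ admitting such a geodesic with $(\gamma_s,z)\in\mathcal N_0$ form a null set $\mathcal N_1$. Similarly, if $\gamma\colon[0,T]\to\X$ is a geodesic from $x$ to $y$, then $\gamma_t$ minimizes $c_x/t+c_y/(T-t)$. Fixing $x$, we find that the pairs $(x,y)$ admitting such a geodesic with $(x,\gamma_t)\in\mathcal N_1$ form a null set. Since $\mathbb D$ is countable, $\mathcal N$ is null.

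Now fix $y\in\Omega$ such that $S:=\{x:(x,y)\in\mathcal N\}$ is null. Let $x$ be the initial point of a geodesic which is calibrated for $f+\eps b_a$ and ends at $y$. Then $\di(x,y)\le1$, so $b_a(x)=c_a(x)$. Since $b_a\le c_a$ everywhere, $x$ minimizes $(f+c_y/T)+\eps c_a$. Corollary \ref{cor:null}, with $h=1/\eps$ and with $a$ as the variable, shows that for almost every $a$ no such $x$ lies in $S$. Fubini's theorem concludes the proof.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
Let $\Omega$ be a ball containing the support of $\varphi$, and let $T\to0$ along a sequence. For each small $T$, Lemma \ref{lem:generic} gives a point $a\in\Omega$ such that Proposition \ref{prop:lap} applies to
\[
f_T:=f+T^2b_a,\qquad g_T:=\Delta f+CT^2,
\]
with constants independent of $T$. Let $x_T(y)$ be the initial point of the selected geodesic ending at $y$, and $v_T:=\di(x_T,y)/T$ its speed. Since $Q_Tf_T=Q_Tf+O(T^2)$ uniformly, we get
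\[
\int Q_Tf\,\Delta\varphi\de\m\le\int\varphi\Big[\Delta f(x_T)-T\Big(Kv_T^2+\frac{(\Delta f(x_T))^2}N\Big)\Big]\de\m+O(T^2).
\]
Subtract the identity $\int f\Delta\varphi\de\m=\int\varphi\Delta f\de\m$ and divide by $T$:
\[
\int\frac{Q_Tf-f}T\,\Delta\varphi\de\m\le\int\varphi\Big[\frac{\Delta f(x_T)-\Delta f}T-Kv_T^2-\frac{(\Delta f(x_T))^2}N\Big]\de\m+O(T).
\]
By (R3), for almost every $y$,
\[
f(x_T)+\frac{c(x_T,y)}T=Q_Tf(y)+O(T^2)=f(y)-\frac T2|\nabla f|^2(y)+o(T).
\]
Lemma \ref{lem:first} then shows that $v_T\to|\nabla f|$ and $(\Delta f(x_T)-\Delta f)/T\to-\langle\nabla\Delta f,\nabla f\rangle$ almost everywhere. All the integrands are uniformly bounded and vanish outside $\Omega$. Dominated convergence gives \eqref{eq:bochner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rcd}]
Only the implication from $\bmk(K,N)$ needs a proof. For a test function $f$ we have $|\nabla f|^2\in W^{1,2}$ \cite{Sav14}. After an integration by parts, both sides of \eqref{eq:bochner} are therefore continuous in $\varphi\in W^{1,2}$. Compactly supported non-negative test functions are dense in the non-negative cone of $W^{1,2}$, by heat flow mollification and the cut-off functions of \cite{MN19}. Hence \eqref{eq:bochner} holds for all non-negative $\varphi\in D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$. For such $\varphi$, truncation and mollification of $f$ extend it to all $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$.

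This is the Bakry--\'Emery condition $\mathsf{BE}(K,N)$. On an $\rcd(K_0,N_0)$ space it implies the reduced condition $\rcd^*(K,N)$ \cite{EKS15,AMS19}, which is equivalent to $\rcd(K,N)$ \cite{CM21,Li24}.
\end{proof}

\begin{rmk}
We used \eqref{eq:bm} only for $t=1/2$ and for compact sets whose union has arbitrarily small diameter. On a finite-dimensional $\rcd$ space, this local midpoint inequality is therefore already equivalent to $\cd(K,N)$.
\end{rmk}

\section{Brunn--Minkowski implies CD in Finsler manifolds}

We recall the setting of \cite{Oht09}. Let $n=\dim M$, and let $\gamma$ be a unit speed geodesic with $\dot\gamma_0=v$. In a parallel frame which is orthonormal for the fundamental tensor $g_{\dot\gamma}$, the Jacobi equation reads $Y''+\mathsf RY=0$, where $\mathsf R$ is symmetric with trace $\Ric(\dot\gamma)$. Write $\m=e^{-\psi(s)}\mathrm{vol}_{g_{\dot\gamma}}$ at $\gamma_s$, and set
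\[
\Ric_N(v):=\Ric(v)+\psi''(0)-\frac{\psi'(0)^2}{N-n}.
\]
For $N=n$, the fraction is $0$ if $\psi'(0)=0$ and $+\infty$ otherwise. By \cite[Theorem 1.2]{Oht09}, if $N\ge n$ and $\Ric_N\ge K$ on unit vectors, then $\cd(K,N)$ holds. The condition $\cd(K,N)$ implies $\bmk(K,N)$ in the non-reversible case as well, with geodesics and distances taken from $A$ to $B$.

\begin{proof}[Proof of Theorem \ref{thm:finsler}]
Assume $\bmk(K,N)$. Fix a unit vector $v$ and $\alpha\in\R$. Let $\mathsf J$ be the matrix solution of the Jacobi equation with $\mathsf J(0)=\mathrm{Id}$ and $\mathsf J'(0)=\alpha\,\mathrm{Id}$. Take $h>0$ so small that $\mathsf J$ is invertible on $[-h,h]$ and that the pairs near $(\gamma_{-h},\gamma_h)$ have a unique midpoint, depending smoothly on the pair.

The matrix $\mathsf J^\top\mathsf J'$ is symmetric. Consequently the Jacobi fields are
\[
Y(s)=\mathsf J(s)\big(a+\mathsf G(s)b\big),\qquad\mathsf G(s):=\int_{-h}^s(\mathsf J^\top\mathsf J)^{-1},\qquad a,b\in\R^n.
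\]
The differential of the midpoint map sends $(Y(-h),Y(h))$ to $Y(0)$. It is therefore
\[
\big(\mathsf J(-h)\xi,\mathsf J(h)\eta\big)\longmapsto\mathsf J(0)\big(\xi+\mathsf A(\eta-\xi)\big),\qquad\mathsf A:=\mathsf G(0)\mathsf G(h)^{-1}.
\]
Since $0<\mathsf G(0)<\mathsf G(h)$, the matrix $\mathsf A$ is diagonalizable with eigenvalues in $(0,1)$. Let $P$ be the box $[-1,1]^n$ in an eigenbasis. Then $\xi+\mathsf A(\eta-\xi)\in P$ for all $\xi,\eta\in P$.

Use smooth charts centered at $\gamma_{-h},\gamma_0,\gamma_h$ whose differentials are given by the frame. The midpoints of $r\mathsf J(-h)P$ and $r\mathsf J(h)P$ lie within $o(r)$ of $r\mathsf J(0)P$. Letting $r\to0$ in \eqref{eq:bm}, we find that $\mathcal D:=(e^{-\psi}\det\mathsf J)^{1/N}$ satisfies
\[
\mathcal D(0)\ge\tau^{(1/2)}_{K,N}(2h)\big(\mathcal D(-h)+\mathcal D(h)\big).
\]
As $h\to0$, \eqref{eq:tau} gives $N\mathcal D''(0)\le-K\mathcal D(0)$. At $s=0$ we have $(\log\det\mathsf J)'=n\alpha$ and $(\log\det\mathsf J)''=-n\alpha^2-\Ric(v)$. Hence
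\[
\Ric(v)+\psi''(0)+n\alpha^2-\frac{(n\alpha-\psi'(0))^2}N\ge K\qquad\text{for all }\alpha\in\R.
\]
This is impossible if $N<n$. If $N=n$, it forces $\psi'(0)=0$ and $\Ric_N(v)\ge K$. If $N>n$, the choice $\alpha=-\psi'(0)/(N-n)$ gives $\Ric_N(v)\ge K$.
\end{proof}

\begin{rmk}
The derivation of $\Ric_N\ge K$ needs only a $C^2$ density. For Riemannian $F$ it recovers the main theorem of \cite{MPRa}.
\end{rmk}

\section{Brunn--Minkowski does not imply CD in general}

Fix $K\in[-1,0)$, and set $\kappa:=10^{-4}$ and $\ell:=\sqrt{|K|/28}$. We consider the rectangle $\X:=[-\ell,\ell]\times[-1,1]$, with the distance induced by $\|\cdot\|_\infty$ and the measure
\[
\m:=\phi(x_1)\,\psi(x_2)\de x_1\de x_2,\qquad\phi(x):=1+\frac\kappa{64}x^2,\qquad\psi(x):=1-\kappa x^2.
\]
Let $\nu:=\psi\Leb^1$ on $[-1,1]$. The convexity of $\phi$ obstructs the $\cd$ condition for strips of full height. For such tall sets, however, $\Theta$ is much larger than the horizontal displacement, which leaves room in \eqref{eq:bm}. For short sets we recover the lost volume by spreading the geodesics vertically.

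\subsection{One-dimensional estimates}
Fix $t\in(0,1)$. We write $\beta:=t(1-t)$ and $\mean_p(a,b):=((1-t)a^p+tb^p)^{1/p}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\mean_{1/k}(a,b)\,\mean_{1/l}(a',b')\ge\mean_{1/(k+l)}(aa',bb'),\qquad k,l>0.
\end{equation}
The next lemma is the usual transport proof of the Borell--Brascamp--Lieb inequality, for a non-linear midpoint map.

\begin{lem}\label{lem:bbl}
Let $I$ be a compact interval, and let $Z\in C^1(I\times I)$ have positive partial derivatives $Z_1,Z_2$. Set $\mathcal H:=((1-t)^2/Z_1+t^2/Z_2)^{-1}$. Let $f,g\ge0$ be Borel functions on $I$ with positive finite integrals, let $h\ge0$ be Borel on $\R$, and let $k,\Gamma>0$. Assume that
\[
h(Z(x,y))\,\mathcal H(x,y)\ge\Gamma\,\mean_{1/k}(f(x),g(y))\qquad\text{whenever }f(x)g(y)>0.
\]
Then $\int h\ge\Gamma\,\mean_{1/(k+2)}(\int f,\int g)$.
\end{lem}

\begin{proof}
Let $x(u),y(u)$, for $u\in(0,1)$, be the quantile functions of $f$ and $g$. They are increasing, and $f(x)x'=\int f$ and $g(y)y'=\int g$ almost everywhere. The function $z:=Z(x,y)$ is increasing, and $z'=Z_1x'+Z_2y'\ge\mathcal H\,\mean_{1/2}(x',y')$ by the Cauchy--Schwarz inequality. The claim follows from $\int h\ge\int_0^1h(z)z'\de u$ and \eqref{eq:holder}.
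\end{proof}

\begin{lem}\label{lem:fibre}
Let $x_1,y_1\in[-\ell,\ell]$ and $\delta:=|y_1-x_1|$. Let $E,F\subset[-1,1]$ be compact sets of positive measure. Let $W$ be the fiber of $M_t(\{x_1\}\times E,\{y_1\}\times F)$ over $(1-t)x_1+ty_1$. Then $\nu(W)\ge\mean_{1/3}(\nu(E),\nu(F))$. If $E\cup F$ has diameter at most $1$, then
\[
\nu(W)\ge\Big(1+\frac{\beta\kappa\delta^2}{32}\Big)\,\mean_{1/3}\big(\nu(E),\nu(F)\big).
\]
\end{lem}

\begin{proof}
Write $z:=(1-t)x+ty$. We have
\begin{equation}\label{eq:psi}
\psi(z)=\mean_1(\psi(x),\psi(y))+\beta\kappa(y-x)^2.
\end{equation}
We apply Lemma \ref{lem:bbl} with $k=1$ to $\psi\mathbf 1_E$, $\psi\mathbf 1_F$ and $\psi\mathbf 1_W$. The choice $Z=z$, for which $\mathcal H=1$, gives the first claim.

For the second claim we may assume $\delta>0$ and, by symmetry, $E\cup F\subset I:=[-1,\frac12]$. Note that $\delta\le1$. Take a $C^1$ function $\chi\colon\R\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]$, vanishes outside $(-\frac12,\frac12)$ and satisfies $|\chi'|\le5$. Set
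\[
Z(x,y):=z+\beta s\,(z+1),\qquad s:=\kappa\delta^2\chi\Big(\frac{y-x}\delta\Big).
\]
If $|y-x|\ge\delta/2$, then $Z=z$. Otherwise $0\le Z-z\le\frac32\beta\kappa\delta^2\le\beta\delta/2$, so that
\[
Z\in[-1,1],\qquad|Z-x|\le t\delta,\qquad|y-Z|\le(1-t)\delta.
\]
In both cases $((1-t)x_1+ty_1,Z)$ is a $t$-midpoint of $(x_1,x)$ and $(y_1,y)$ for the maximum norm. Thus $Z(E\times F)\subset W$.

Let $e:=\kappa\delta\,\chi'(\frac{y-x}\delta)\,(z+1)$, so that $|e|\le8\kappa\delta$. The partial derivatives
\[
Z_1=(1-t)(1+\beta s-te),\qquad Z_2=t\big(1+\beta s+(1-t)e\big)
\]
are positive, and
\[
\mathcal H=1+\beta s-\frac{\beta e^2}{1+\beta s+(1-2t)e}\ge1+\beta s-128\beta\kappa^2\delta^2.
\]
From \eqref{eq:psi}, $|\psi'|\le2\kappa$ and $\frac34\le\psi\le1$, we also get
\[
\frac{\psi(Z)}{\mean_1(\psi(x),\psi(y))}\ge1+\beta\kappa(y-x)^2-4\beta\kappa^2\delta^2.
\]
The product of the last two lower bounds is at least $1+\beta\big(s+\kappa(y-x)^2-264\kappa^2\delta^2\big)$. By the choice of $\chi$, we have $s+\kappa(y-x)^2\ge\kappa\delta^2/16$. Since $264\kappa\le1/32$, Lemma \ref{lem:bbl} applies with $\Gamma=1+\beta\kappa\delta^2/32$.
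\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}\leavevmode

\noindent
\underline{Step 1: the space satisfies $\bmk(K,N)$ for $N\ge6$}. It suffices to treat compact sets $A,B$ of positive measure. Indeed, arbitrary compact sets are then handled through their closed neighborhoods, whose sets of midpoints decrease to $M_t(A,B)$. Borel sets follow by inner regularity and the monotonicity of $\tau^{(t)}_{K,N}$.

We have $\Theta\le2$, so $\Theta\sqrt{|K|/(N-1)}\le1$. Integrating the inequality $\coth a-1/a\ge2a/7$, valid for $0<a\le1$, gives
\[
\tau^{(t)}_{K,N}(\Theta)\le t\exp\Big(-\frac{(1-t^2)|K|\Theta^2}{7N}\Big),
\]
and likewise with $1-t$ in place of $t$. Since $\mean_{1/N}\le\mean_{1/6}$, it is enough to prove
\begin{equation}\label{eq:goal}
\m(M_t(A,B))\ge e^{-\beta|K|\Theta^2/7}\,\mean_{1/6}\big(\m(A),\m(B)\big).
\end{equation}

Let $f,g,h$ be the densities of the first marginals of $\m$ restricted to $A$, $B$ and $M_t(A,B)$, computed on the vertical fibers. Take $x_1,y_1$ with $f(x_1)g(y_1)>0$. Set $z_1:=(1-t)x_1+ty_1$ and $\delta:=|y_1-x_1|\le2\ell$. Since $\phi\ge1$,
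\[
\phi(z_1)=\mean_1(\phi(x_1),\phi(y_1))-\frac{\beta\kappa\delta^2}{64}\ge\Big(1-\frac{\beta\kappa\delta^2}{64}\Big)\mean_1(\phi(x_1),\phi(y_1)).
\]
By Lemma \ref{lem:fibre} and \eqref{eq:holder}, we get $h(z_1)\ge\Gamma\,\mean_{1/4}(f(x_1),g(y_1))$, with $\Gamma$ as follows.
\begin{itemize}
\item If $\Theta\le\frac12$, the union of the two fibers has diameter at most $1$. We can take $\Gamma=1$, because $(1+\beta\kappa\delta^2/32)(1-\beta\kappa\delta^2/64)\ge1$.
\item If $\Theta>\frac12$, we take $\Gamma=1-\beta\kappa\ell^2/16\ge e^{-\beta\ell^2}\ge e^{-\beta|K|\Theta^2/7}$.
\end{itemize}
In both cases Lemma \ref{lem:bbl}, with the linear map $Z$ and $k=4$, gives \eqref{eq:goal}.

\smallskip\noindent
\underline{Step 2: the space is not $\cd(K',\infty)$ for $K'>-\kappa/32$}. For small $a,\eta>0$, let $\mu_0$ and $\mu_1$ be the normalized restrictions of $\m$ to the strips over $[-a-\eta,-a]$ and $[a,a+\eta]$. They have the same entropy. They are product measures with the same second factor, so $W_2(\mu_0,\mu_1)$ equals the Wasserstein distance between their first marginals. Consequently, every optimal plan is concentrated on pairs with $\|y-x\|_\infty=|y_1-x_1|$.

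All midpoints of such a pair have first coordinate $(x_1+y_1)/2\in[-\eta/2,\eta/2]$. By Jensen's inequality, every Wasserstein midpoint $\mu_{1/2}$ satisfies
\[
\Ent(\mu_{1/2})-\Ent(\mu_0)\ge\log\frac{\int_a^{a+\eta}\phi}{\int_{-\eta/2}^{\eta/2}\phi}.
\]
If $\cd(K',\infty)$ holds, letting $\eta\to0$ gives $\log(1+\kappa a^2/64)\le-K'a^2/2$. Letting $a\to0$ gives $K'\le-\kappa/32$.

\smallskip\noindent
\underline{Step 3: rescaling}. Let $K<0$ and $K'\in\R$ be arbitrary. Choose $\rho>0$ so small that $\rho^2K\ge-1$ and $\rho^2K'>-\kappa/32$, and carry out the construction with $\rho^2K$ in place of $K$. Then $(\X,\rho\di,\m)$ satisfies $\bmk(K,N)$ for all $N\ge6$. It fails $\cd(K',\infty)$, and hence also $\cd(K',N')$ for every finite $N'$. \qed

\end{document}
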